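\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Honeycomb limits of modularity clustering on random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study modularity clustering of random geometric graphs on $n$ independent points in a bounded domain of $\R^d$, $d\ge2$, with connection length $\e_n\to0$. Davis and Sethuraman identified the limit of the optimal clusterings when the number of clusters is bounded in advance and the graph is above the connectivity threshold. We remove both restrictions. If the mean degree diverges, however slowly, the maximum modularity over all partitions is $1-(C+o(1))\e_n^{d/(d+1)}$, where $C$ is given by a Kelvin-type problem with free volumes. In the plane we solve that problem, by strengthening Hales' honeycomb inequality, and show that the optimal clusters are asymptotically regular hexagons of explicit size and number. For a bounded number of clusters, divergence of the mean degree is necessary and sufficient for consistency.
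\end{abstract}

\maketitle

\section{Introduction}

Modularity, introduced by Newman and Girvan \cite{NG}, scores a partition of a network by comparing the edge weight inside its clusters with the weight that a null model would put there. An attraction of the method is that the number of clusters need not be specified, since the optimization selects it. Random geometric graphs are a natural test case, because one can ask what the selected clusters look like in space.

Davis and Sethuraman \cite{DS} answered this question under two restrictions. The number of clusters is at most a fixed $K$, and the connection length $\e_n$ satisfies conditions which, for $d\ge2$, force $n\e_n^d/\log n\to\infty$. They proved that optimal clusterings converge to least-perimeter partitions of the domain into $K$ sets of equal mass. Without the bound $K$, they showed that the maximum modularity tends to $1$.

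In this article we consider two questions. What does modularity clustering produce when the number of clusters is free? And how sparse may the graph be?

On the first question, we find the exact rate and constant in the convergence of the maximum modularity to $1$ (Theorem \ref{thm:asym}). The constant comes from minimizing, per unit volume, the sum of the perimeters and squared volumes of the cells of a partition. In the plane we prove that the hexagonal honeycomb is optimal (Theorem \ref{thm:honey}). We deduce that all but $o(n)$ vertices lie in clusters that are asymptotically regular hexagons, and we find the sizes and the number of these clusters (Theorem \ref{thm:hex}).

On the second question, these results need only $n\e_n^d\to\infty$, so the graph may be disconnected. The consistency theorem of \cite{DS} extends to this range and to no larger one (Theorem \ref{thm:K}).

The discrete part of the proof replaces the transport maps of \cite{DS,GTS} by random rounding on small boxes, followed by a Peierls argument which removes the sparse regions that a cut could exploit. The geometric part follows the scheme of Hales \cite{Hales}. The truncated chord areas, the Euler term, the removal of small cells, and the reflection and Dido bounds are his. His inequality gives no credit for area beyond a prescribed value, and so does not suffice when the areas are free. We prove a stronger one.

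As for previous work, \cite{DS} is to our knowledge the strongest result on modularity for these graphs. For Cheeger cuts, consistency was proved in \cite{GTSBLB} and rates were obtained in \cite{GTMT}. M\"uller and Penrose \cite{MP} reached $n\e_n^d\gg\log n$ for Cheeger cuts and bisections in all dimensions $d\ge2$; the use of boxes in place of transport maps is theirs. Percolation methods for energies on sparse point clouds appear in \cite{BP,Car}. The modularity of other random graphs is studied in \cite{MS,CFS}. The exponent $d/(d+1)$ agrees with the calculation for lattices in \cite{GSA}, and hexagonal clusters were tried numerically in \cite{MD}. The honeycomb theorem is due to Fejes T\'oth \cite{FT} for convex cells and to Hales in general. For stability with equal or nearly equal areas, see \cite{CM,CDM,NN}.

The plan is as follows. Section \ref{sec:model} gives the model and results, and Section \ref{sec:prelim} collects tools. Section \ref{sec:reform} compares discrete and continuum partitions. Sections \ref{sec:honey}--\ref{sec:opt} prove the theorems, and the Appendix proves the probabilistic estimates.

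\section{Model and Results}\label{sec:model}

\subsection{Graph partitioning by modularity maximization}
We keep the assumptions of \cite{DS}, with $d\ge2$.
\begin{itemize}
\item[(D)] $D\subset\R^d$ is bounded, open and connected, with Lipschitz boundary.
\item[(M)] $\nu$ is a probability measure on $D$ with a Lipschitz density $\rho$, bounded above and below by positive constants.
\item[(K)] $\eta\ge0$ is radial, non-increasing, compactly supported, positive and continuous at $0$, and $\int\eta=1$.
\end{itemize}
Write $\eta_\e(z)=\e^{-d}\eta(z/\e)$ and $\sigma_\eta=\int\eta(z)|z_1|\,dz$. Let $X_1,X_2,\dots$ be i.i.d.\ with law $\nu$, and let $\nu_n$ be the empirical measure of $\mathcal X_n=\{X_1,\dots,X_n\}$. Set $W_{ij}=\eta_{\e_n}(X_i-X_j)$ for $i\ne j$, and $W_{ii}=0$. Let $d_i=\sum_jW_{ij}$ and $2m=\sum_id_i$.

Fix $\alpha\in\R$ and $\gamma>0$. Put $S=\sum_id_i^\alpha$, where $0^0=1$ and $0^\alpha=0$ for $\alpha\neq0$. A partition $\U=\{U_k\}$ of $\mathcal X_n$, with labels $c_i$, has modularity
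\[
Q_n(\U)=\frac1{2m}\sum_{i,j}\Big(W_{ij}-2m\gamma\frac{d_i^\alpha d_j^\alpha}{S^2}\Big)\one\{c_i=c_j\},
\]
and we take $Q_n=0$ if there are no edges. The case $\gamma=1$ is that of \cite{DS}, and $\alpha=\gamma=1$ is that of \cite{NG}. Let $Q_n^*$ be the maximum over all partitions, and $Q^*_{n,K}$ the maximum over partitions with at most $K$ clusters. Define
\[
\mu_n=\frac1S\sum_id_i^\alpha\delta_{X_i},\qquad Z_\alpha=\int_D\rho^{1+\alpha},\qquad d\mu=Z_\alpha^{-1}\rho^{1+\alpha}dx .
\]

\subsection{Geometric partitioning}
Let $\Per_O(U;\phi)$ be the perimeter of $U$ inside the open set $O$ with weight $\phi$. We omit $\phi$ if $\phi=1$, and $O$ if $O=\R^d$. The limit problem of \cite{DS} is
\begin{equation}\label{eq:probK}
\mathcal P_K=\min\Big\{\sum_{k=1}^K\Per_D(U_k;\rho^2):\ \{U_k\}\text{ partitions }D,\ \mu(U_k)=1/K\Big\}.
\end{equation}

When $K$ is free, a different problem appears. For a finite partition $\U$ of $Y_\Lambda=(0,\Lambda)^d$, let
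\[
\mathcal E(\U)=\sum_k\big(\Per_{Y_\Lambda}(U_k)+|U_k|^2\big),\qquad e(\Lambda)=\inf_\U\mathcal E(\U).
\]
Tiling gives $e(\Lambda')\le\lceil\Lambda'/\Lambda\rceil^d(e(\Lambda)+2d\Lambda^{d-1})$. Hence
\begin{equation}\label{eq:kappa}
\kappa_d=\lim_{\Lambda\to\infty}\Lambda^{-d}e(\Lambda)\ \text{ exists, and }\ e(\Lambda)\ge\kappa_d\Lambda^d-2d\Lambda^{d-1}.
\end{equation}
The isoperimetric inequality and the partition into cubes give
\[
(d+1)\omega_d^{1/(d+1)}\le\kappa_d\le(d+1)2^{d/(d+1)},
\]
where $\omega_d$ is the volume of the unit ball.

In the plane, set $h=12^{1/4}$, so that a regular hexagon of unit area has perimeter $2h$. Let
\[
g(a)=3a-a^2\quad(0\le a\le3/2),\qquad g(a)=9/4\quad(a\ge3/2).
\]
Let $\dist_v(U)$ be the infimum of $|U\triangle H|$ over regular hexagons $H$ of area $v$. Let $\mathcal B_\zeta(\U)$ be the total area of those $U_k$ with $\dist_{12^{1/6}}(U_k)>\zeta$.

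\begin{theorem}[Honeycomb inequality]\label{thm:honey}
Let $d=2$. Every finite partition $\U$ of $Y_\Lambda$ satisfies
\begin{equation}\label{eq:honey}
\sum_k\Per_{Y_\Lambda}(U_k)+8\Lambda\ \ge\ h\sum_kg(|U_k|).
\end{equation}
Moreover $\kappa_2=3\cdot12^{1/6}$, and for each $\zeta>0$ there is $\theta>0$, independent of $\Lambda$ and $\U$, such that
\begin{equation}\label{eq:stab}
\mathcal E(\U)\ge\kappa_2\Lambda^2-8\Lambda+\theta\,\mathcal B_\zeta(\U).
\end{equation}
\end{theorem}

Hales' theorem gives \eqref{eq:honey} with $2\min(a,1)$ in place of $g(a)$. The function $g$ is strictly larger except at $a=0$ and $a=1$.

\subsection{Results}
Our assumption on the length scale is the following.
\begin{itemize}
\item[(I)] $\e_n\to0$ and $n\e_n^d\to\infty$. If $\alpha<0$, then in addition either $\eta$ is bounded below on $\{\eta>0\}$, or $n\e_n^d/\log n\to\infty$.
\end{itemize}
Condition (I2) of \cite{DS} implies (I). For the usual unweighted graph, the second sentence of (I) is no restriction. Define $r_n=\e_n^{1/(d+1)}$, $s_n=r_n^d$, and
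\[
\mathsf a=\frac{\sigma_\eta\rho^2}{2Z_1},\qquad
\mathsf b=\frac{\gamma\rho^{2+2\alpha}}{Z_\alpha^2},\qquad
\lambda=\Big(\frac{\mathsf a}{\mathsf b}\Big)^{1/(d+1)},\qquad
f=\frac{\mathsf a}{\lambda}=\mathsf b\lambda^d .
\]
Call a sequence of partitions $\U_n=\{U_{n,k}\}$ of $\mathcal X_n$ \emph{nearly optimal} if $Q_n(\U_n)=Q_n^*-o(s_n)$.

\begin{theorem}[Asymptotics]\label{thm:asym}
Assume (I). Almost surely,
\[
\frac{1-Q_n^*}{\e_n^{d/(d+1)}}\longrightarrow\kappa_d\int_Df ,
\]
and every nearly optimal sequence satisfies
\[
\frac{\gamma}{\e_n^{d/(d+1)}}\sum_k\mu_n(U_{n,k})^2\longrightarrow\frac{\kappa_d}{d+1}\int_Df.
\]
\end{theorem}

\begin{theorem}[Optimal clusterings in the plane]\label{thm:hex}
Assume (I) and $d=2$, and set $v(x)=12^{1/6}\lambda(x)^2$. Almost surely, for every nearly optimal sequence there are sets of labels $\mathcal K_n$ and regular hexagons $H_{n,k}$, $k\in\mathcal K_n$, with centers $x_{n,k}\in D$ and areas $\e_n^{2/3}v(x_{n,k})$, such that
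\begin{equation}\label{eq:hex}
\sum_{k\in\mathcal K_n}\nu_n(U_{n,k}\triangle H_{n,k})+\sum_{k\notin\mathcal K_n}\nu_n(U_{n,k})\to0,
\qquad \e_n^{2/3}|\mathcal K_n|\to\int_D\frac{dx}{v(x)}.
\end{equation}
\end{theorem}

For partitions into $K$ sets, we say that $\U_n$ converges to $\U$ if, after relabeling, $\nu_n|_{U_{n,k}}\to\nu|_{U_k}$ weakly for each $k$. This is equivalent to the convergence of graph measures used in \cite{DS}.

\begin{theorem}[Bounded number of clusters]\label{thm:K}
Fix $K\ge2$.
\begin{enumerate}
\item[(i)] Assume (I). Almost surely,
\[
\frac{1-\gamma/K-Q^*_{n,K}}{\e_n}\longrightarrow\frac{\sigma_\eta}{2Z_1}\mathcal P_K,
\]
and, for any choice of partitions attaining $Q^*_{n,K}$, every subsequence has a further subsequence converging to a solution of \eqref{eq:probK}. If that solution is unique up to relabeling, the whole sequence converges.
\item[(ii)] If $\e_n\to0$ and $\liminf n\e_n^d<\infty$, then almost surely the subsequential convergence in (i) fails for some choice of maximizers.
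\end{enumerate}
\end{theorem}

\subsection{Discussion}\mbox{}

{\bf 1.} Take uniform points in the unit square, joined when they are within distance $\e_n$, and let $\gamma=1$. Then $\sigma_\eta=4/(3\pi)$, and
\[
1-Q_n^*\sim3\cdot12^{1/6}\Big(\frac{2\e_n}{3\pi}\Big)^{2/3}\approx1.615\,\e_n^{2/3}.
\]
The number of hexagonal clusters is about $1.858\,\e_n^{-2/3}$. Under (I) the graph may also have many tiny components, which is why \eqref{eq:hex} allows exceptional labels.

{\bf 2.} The length $\lambda(x)\e_n^{1/(d+1)}$ is a precise form, for these graphs, of the resolution limit of \cite{FB}. Since $\lambda$ is proportional to $\rho^{-2\alpha/(d+1)}$, clusters are smaller in dense regions when $\alpha>0$, and have constant size when $\alpha=0$.

{\bf 3.} We do not evaluate $\kappa_d$ for $d\ge3$; this is a variant of Kelvin's open problem. Nor do we identify the limits when the mean degree stays bounded, where we expect a percolation surface tension to replace $\sigma_\eta$. The case $d=1$, where a single gap disconnects the graph, is not treated.

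\section{Preliminaries}\label{sec:prelim}

We write $\e=\e_n$ and extend $\rho$ by zero. Rescaling $\eta$ and $\e$ leaves the statements unchanged, so we assume $\eta(z)=0$ for $|z|\ge1$. Positive constants $C,c$ may change from line to line. Auxiliary parameters range over countable sets, so that one null set serves throughout.

\subsection{Results from the literature}
For a kernel $\xi$ and a labeling $u:O\to\mathbb N$, let
\[
J^\xi_\varepsilon(u;O,\phi)=\int_O\int_O\xi_\varepsilon(x-y)\one\{u(x)\ne u(y)\}\phi(x)\phi(y)\,dx\,dy ,
\]
omitting $\phi$ when $\phi=1$.

(F1) \cite[Theorem 4.1]{GTS}, applied to each level set. Let $\xi$ satisfy (K) up to normalization, let $O$ be a bounded Lipschitz domain, and let $\phi$ be continuous and bounded above and below by positive constants. Suppose the $u_j$ take values in a fixed finite set, $\varepsilon_j\to0$, and $\varepsilon_j^{-1}J^\xi_{\varepsilon_j}(u_j;O,\phi)$ is bounded. Then along a subsequence the level sets converge in $L^1$ to those of a partition $\{U_k\}$, and along it
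\[
\liminf_j\varepsilon_j^{-1}J^\xi_{\varepsilon_j}(u_j;O,\phi)\ge\frac{\sigma_\xi}2\sum_k\Per_O(U_k;\phi^2).
\]

(F2) \cite[Lemma 5.2]{DS}. If $U\subset D$ has finite perimeter, then almost surely
\[
\e^{-1}n^{-2}\sum_{i,j}W_{ij}|\one_U(X_i)-\one_U(X_j)|\to\sigma_\eta\Per_D(U;\rho^2).
\]
The hypothesis there is $\sum_n\exp(-n\e_n^{(d+1)/2})<\infty$. It holds under (I), since eventually $n\e^{(d+1)/2}\ge n^{(d-1)/(2d)}$.

(F3) \cite{BCG}. A finite partition of a square into sets of finite perimeter is an $L^1$ limit of polygonal partitions, with convergence of the total perimeter.

(F4) \cite{Kes,Tim}. Call distinct sites of $\mathbb Z^d$ $*$-adjacent if their $\ell^\infty$ distance is $1$. Let $\Gamma$ be finite and $*$-connected. Its \emph{hull} $\bar\Gamma$ is the complement of the infinite nearest-neighbor component of $\mathbb Z^d\setminus\Gamma$. The set $\partial\Gamma$ of sites outside $\bar\Gamma$ that are $*$-adjacent to $\Gamma$, or equivalently to $\bar\Gamma$, is connected.

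(F5) \cite{Bla}. A closed plane curve of length $P$ and signed area $a$ satisfies $P^2\ge4\pi|a|$. A closed $q$-gon, $q\ge3$, satisfies $P\ge2k_q\sqrt{|a|}$ with $k_q=\sqrt{q\tan(\pi/q)}$. For $P>0$, equality holds only for the regular convex $q$-gon.

\subsection{Boxes and laws of large numbers}
The lemmas of this subsection are proved in the Appendix. Let $t=t_n\to0$ with $N=nt^d\to\infty$, and let $1/\delta$ be a positive integer. \emph{Boxes} are the half-open cubes of the grid of mesh $\delta t$. If a box $V$ contains $n_V$ sample points, set $\hat\rho=n_V/(n|V|)$ and $\bar\rho=\nu(V)/|V|$ on $V$.

\begin{lemma}\label{lem:box}
Fix $\delta$ and $p\ge1$. For large $n$, every deterministic family $\mathcal A$ of at least $t^{-1/2}$ boxes satisfies
\[
\mathbb P\Big(\frac1{|\mathcal A|}\sum_{V\in\mathcal A}\big|(\hat\rho-\bar\rho)|_V\big|^p>CN^{-p/4}\Big)\le e^{-n^c}.
\]
In particular, almost surely $\|\hat\rho-\bar\rho\|_p=O(N^{-1/4})$ and $\hat\rho\to\rho$ in $L^p(\R^d)$.
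\end{lemma}

\begin{lemma}\label{lem:pairs}
Almost surely, for every bounded, a.e.\ continuous $F$ on $D\times\R^d$ with bounded support,
\[
\frac1{n^2t^d}\sum_{i,j}F\Big(X_i,\frac{X_j-X_i}t\Big)\to\int_D\int_{\R^d}F(x,z)\rho(x)^2\,dz\,dx .
\]
The diagonal terms are negligible. In particular $2m/n^2\to Z_1$.
\end{lemma}

From now on $t=\e$ unless stated otherwise.

\begin{lemma}\label{lem:weights}
Under (I), almost surely,
\[
\frac1n\sum_i\Big(n\mu_n(\{X_i\})-\frac{\rho(X_i)^\alpha}{Z_\alpha}\Big)^2\to0 .
\]
\end{lemma}

Let $\delta\le1/2$. A box $V\subset D$ is \emph{good} if $n_V\ge(1-\delta)n\nu(V)$, and \emph{bad} otherwise. By Lemma \ref{lem:box}, the bad boxes have total volume $O(N^{-p})$ for every $p$.

\emph{Blocks} are the cubes of the grid of mesh $\e$, identified with the sites of $\mathbb Z^d$. Let $B^*$ be the union of a block $B$ and its $*$-neighbors. Call $B$ \emph{interior} if $B^*\subset D$, and \emph{bad} if it is interior and $B^*$ contains a bad box. Given $\beta\in(0,1)$, a $*$-connected set of interior blocks is \emph{defective} if a proportion at least $\beta$ of its blocks are bad.

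\begin{lemma}\label{lem:peierls}
Fix $\delta$ and $\beta$. Almost surely, for large $n$ and all $s\ge1$, any family of disjoint defective sets of $s$ blocks has at most $\e^{-d}N^{-1}s^{-d-2}$ members.
\end{lemma}

The hull of a $*$-connected set of $s$ blocks lies in a cube of side $s\e$. It follows that defective sets have diameter $O(\e^{2/(d+2)})$, and that the hulls of any disjoint family of them have total volume at most $2/N$.

\section{Reformulation of the modularity functional}\label{sec:reform}

Let $\Cut_n(\U)=n^{-2}\sum_{i,j}W_{ij}\one\{c_i\ne c_j\}$. Then
\begin{equation}\label{eq:identity}
1-Q_n(\U)=\frac{n^2}{2m}\Cut_n(\U)+\gamma\sum_k\mu_n(U_k)^2 .
\end{equation}

Call a continuous, radial, non-increasing $\xi\ge0$ with $\xi(0)>0$ a \emph{minorant} if, for all small $\delta$,
\begin{equation}\label{eq:minorant}
\xi(z)\le(1-\delta)^4\eta(z')\quad\text{whenever }|z-z'|\le2\sqrt d\,\delta .
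\end{equation}
Shifting and averaging the radial profile of $\eta$ gives minorants with $\sigma_\xi$ arbitrarily close to $\sigma_\eta$. The next result is uniform in the number of clusters.

\begin{proposition}\label{prop:compare}
Fix a minorant $\xi$ and an open set $D'\Subset D$. There are $\delta$ and $C$ such that, almost surely for large $n$, the following holds. For every partition $\U$ of $\mathcal X_n$ there is a labeling $u$ of $D$, constant on boxes and using only labels of $\U$, with
\[
J^\xi_\e(u;D',\rho)\le\Cut_n(\U),\qquad
\frac1n\#\{i:u(X_i)\ne c_i\}\le C\Cut_n(\U)+o(1).
\]
The term $o(1)$ does not depend on $\U$.
\end{proposition}

\begin{proof}
Choose $\delta$ so that \eqref{eq:minorant} holds and $\xi\ge c$ on the ball of radius $2\sqrt d\,\delta$. Write $\Cut=\Cut_n(\U)$.

{\it Step 1: rounding.} Independently in each good box, pick a sample point uniformly and give its label to the box. Let $J^0$ be the integral defining $J^\xi_\e(\cdot\,;D,\rho)$, restricted to pairs of good boxes.

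Distinct good boxes $V,V'$ receive different labels with probability
\[
\#\{(i,j):X_i\in V,\ X_j\in V',\ c_i\ne c_j\}/(n_Vn_{V'}).
\]
Also $\nu(V)\le n_V/((1-\delta)n)$. So \eqref{eq:minorant} shows that $J^0$ has mean at most $(1-\delta)^2\Cut$.

The expected number of points of a good box $V$ that disagree with its label is $\#\{(i,j):X_i,X_j\in V,\ c_i\ne c_j\}/n_V$. Here $n_V\ge cn\e^d$ and $W_{ij}\ge c\e^{-d}$. So the expected total number of disagreements is at most $Cn\Cut$.

By Markov's inequality, some outcome has $J^0\le(1-\delta)\Cut$ and at most $2Cn\Cut/\delta$ disagreements. Fix it, and give all remaining boxes a dummy label $\star$.

{\it Step 2: contours.} Call an interior block $B$ \emph{pure} if all boxes of $B^*$ have one common label other than $\star$. If $B$ is neither pure nor bad, then $B^*$ contains two adjacent good boxes with different labels, and these contribute at least $c\e^d$ to $J^0$. There are therefore at most $C_1\e^{-d}\Cut$ such blocks.

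A \emph{contour} is a $*$-component of the set of impure interior blocks. The non-defective contours together contain at most $\frac\beta{1-\beta}C_1\e^{-d}\Cut$ bad blocks.

{\it Step 3: erasure.} Let $\Gamma$ be a defective contour meeting $D'$. Its diameter is $o(1)$, so $\bar\Gamma\cup\partial\Gamma$ consists of interior blocks. The blocks of $\partial\Gamma$ are pure, and by (F4) they share one label. Give this label to all boxes in $\bar\Gamma$.

The blocks of $\bar\Gamma$ become pure, those of $\partial\Gamma$ stay pure, and $B^*$ is untouched for every other block $B$. Thus the contours inside $\bar\Gamma$ disappear, and the others are unchanged. Repeat until no defective contour meets $D'$. Finally replace $\star$ by the label $c_1$. This defines $u$.

{\it Step 4.} Suppose $x,y\in D'$, $|x-y|<\e$ and $u(x)\ne u(y)$. The block $B$ of $x$ is still impure after the erasures. So it lies in a non-defective contour, and no erasure has touched $B^*$. Either $B$ is bad, or $x$ and $y$ lie in good boxes with their labels from Step 1. Hence
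\[
J^\xi_\e(u;D',\rho)\le J^0+C_2\tfrac\beta{1-\beta}\Cut ,
\]
with $C_2$ independent of $\beta$. For small $\beta$ this is at most $\Cut$.

Disagreements not counted in Step 1 lie in bad boxes, in boxes meeting $\partial D$, or in erased hulls. These form a union of boxes of volume $o(1)$, uniformly in $\U$. Since $\|\hat\rho\|_2$ is bounded, they contain $o(n)$ points.
\end{proof}

Let $\tilde U_k=\{u=k\}$. If $\Cut_n(\U)\to0$, then, summing over labels $k$ and boxes $V$,
\begin{equation}\label{eq:close}
\sum_{k,V}|\nu_n(U_k\cap V)-\nu(\tilde U_k\cap V)|+\sum_{k,V}|\mu_n(U_k\cap V)-\mu(\tilde U_k\cap V)|\to0 .
\end{equation}
For the first sum, this follows from the bound on disagreements and $\hat\rho\to\rho$ in $L^1$. For the second, Lemma \ref{lem:weights} lets us replace $\mu_n$ by $\mu_n'=Z_\alpha^{-1}\rho^\alpha\nu_n$, and $\rho^\alpha$ is uniformly continuous on $D$.

\section{Proof of Theorem \ref{thm:honey}: Honeycomb inequality}\label{sec:honey}

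\subsection{An inequality for one cell}
Consider an oriented closed polygonal curve of length $P$ and signed area $a>0$, divided into $q\ge2$ consecutive arcs. In this section $s_j$ is the length of the $j$th arc, $\ell_j$ is the length of its chord, and $x_j$ is the signed area of the loop formed by the arc and the reversed chord. The chords form a closed $q$-gon of signed area $b=a-\sum x_j$. Let $\tau(x)=\max(-\frac14,\min(x,\frac14))$, and
\[
\Delta=P+h\sum_j\tau(x_j)+0.06(q-6)-hg(a).
\]

We use four estimates:
\begin{gather}
|x_j|\le\frac{s_j^2}{2\pi},\qquad |b|\le\frac{(P-s_j)^2}{2\pi},\qquad
P^2\ge4\pi\Big(b+\sum_j|x_j|\Big),\label{eq:dido}\\
x_j^2\le s_j^3(s_j-\ell_j)/6 .\label{eq:chord}
\end{gather}
The first two are Dido's inequality, obtained from (F5) by doubling a curve across the $j$th chord. For the third, reflect each arc with $x_j<0$ in its chord and apply (F5).

For \eqref{eq:chord}, parametrize the arc by arclength as $(z_1,z_2)$, with the chord directed along the first axis. Then $x_j=\int(z_1-z_1(s_j/2))z_2'$. The first factor has squared $L^2$ norm at most $s_j^3/12$, and $\int(z_2')^2\le2\int(1-z_1')=2(s_j-\ell_j)$. Now apply Cauchy--Schwarz.

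The first bound in \eqref{eq:dido} also gives, for any arc,
\begin{equation}\label{eq:tau}
|\tau(x_j)|\le s_j/\sqrt{8\pi}\le s_j/5 .
\end{equation}

\begin{proposition}\label{prop:cell}
Suppose $q\ge6$ or $a\ge1/100$. Then either $\Delta\ge\min(a,1)/2000$, or all of the following hold: $q=6$, $y=\sqrt b\in[0.6,1.31]$, and $p=P-2hy$ satisfies
\[
p\ge\frac{(a-b)^2}{y^3},\qquad\Delta\ge\frac{h(a-1)^2+p}{50}.
\]
In particular $\Delta\ge0$.
\end{proposition}

\begin{proof}
Assume $\Delta<\min(a,1)/2000$. Put $r=\sqrt{\min(a,3/2)}$ and $T_\pm=\sum_j\tau(x_j^\pm)$, where $x^\pm=\max(\pm x,0)$. We use $h=1.86120\ldots$ and $\varrho:=2h-2\sqrt\pi=0.17751\ldots$.

{\it Step 1: comparison with the circle.} By \eqref{eq:tau}, $\Delta\ge(5-h)T_--\frac94h-0.24$, so $T_-<1.42$. By \eqref{eq:dido}, $P\ge2\sqrt{\pi(r^2+2T_-)}$. The function
\[
\varphi(T)=2\sqrt{\pi(r^2+2T)}-hT-hg(r^2)
\]
is concave, and
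\[
\varphi(1.42)-\varphi(0)\ge2\sqrt\pi(\sqrt{4.34}-\sqrt{1.5})-1.42h>0.4 .
\]
Hence $\varphi(T_-)\ge\varphi(0)$, and
\begin{equation}\label{eq:circle}
\Delta\ge\varphi(0)+hT_++0.06(q-6),\qquad\varphi(0)=hr(r+2)(r-1)^2-\varrho r .
\end{equation}

As a function of $r\in[0,0.65]$, $\varphi(0)$ is concave, vanishes at $0$, and exceeds $0.27$ at $r=0.1$ and at $r=0.65$. If $r\le0.65$, then \eqref{eq:circle} gives $\Delta\ge0.4r$ for $q\ge6$, and $\Delta\ge0.03$ for $q\le5$. Both are excluded, so $r>0.65$.

Next, $\varphi(0)\ge-0.179$. This is clear for $r\le1$, and for $r\ge1$ we have $\varphi(0)\ge5.5(r-1)^2-\varrho r\ge-\varrho-\varrho^2/22$. So \eqref{eq:circle} forces $q\le8$ and $T_+<1/4$. No positive $x_j$ is therefore truncated, and
\[
T:=T_+-T_-\ge a-b .
\]
Thus $b\ge r^2-T>0$, which rules out $q=2$.

{\it Step 2: comparison with polygons.} Suppose $P\ge2k\sqrt b$ for some $k\in(\sqrt\pi,2]$. Then $\Delta\ge\Phi(T)+0.06(q-6)$, where
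\[
\Phi(t)=\max\Big\{2\sqrt{\pi(r^2+2t^-)},\ 2k\sqrt{(r^2-t)^+}\Big\}+ht-hg(r^2).
\]
The two entries agree at $t_+=u_+r^2$ and at $t_-=-u_-r^2>-1.42$, where
\[
u_+=1-\frac\pi{k^2},\qquad u_-=\frac{k^2-\pi}{2\pi-k^2}.
\]
Use the first entry on $[t_+,\infty)$, where the resulting bound increases. Use the second on $[t_-,t_+]$ and the first on $[-1.42,t_-]$; both resulting bounds are concave. Since $\varphi(1.42)>0.22$, we obtain
\[
\Phi(T)\ge\min\{\Phi(t_+),\Phi(t_-),0.22\}.
\]
Now $\Phi(t_\pm)=hr(r+2)(r-1)^2+A_\pm r+B_\pm r^2$, with
\[
A_+=-\varrho,\qquad A_-=2\sqrt{\pi(1+2u_-)}-2h,\qquad B_\pm=\pm hu_\pm .
\]
For $r\ge0.65$ we have $hr(r+2)\ge3.2$. Minimizing a quadratic gives
\[
\Phi(t_\pm)\ge M_\pm:=A_\pm+B_\pm-\frac{(A_\pm+2B_\pm)^2}{4(3.2+B_\pm)} .
\]
In the table, the coefficients are rounded and the last two columns are lower bounds.
\[
\begin{array}{c|c|ccc|rr}
q&k&B_+&A_-&B_-&M_+&M_-\\ \hline
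3,4&2&0.3994&0.9697&-0.6998&0.195&0.251\\
5&1.905&0.2500&0.4227&-0.3418&0.064&0.074\\
6&1.875&0.1980&0.2730&-0.2515&0.016&0.016\\
7&1.836&0.1266&0.0914&-0.1465&-0.052&-0.059\\
8&1.82&0.0960&0.0208&-0.1070&-0.082&-0.090
\end{array}
\]
Each row gives $\Delta\ge0.001$, which is excluded. For $q\ne6$ the listed $k$ is at most $k_q$, so $P\ge2k\sqrt b$ does hold, by (F5). We conclude that $q=6$ and $P<3.75y$.

{\it Step 3: hexagons.} If $r^2=3/2$, then $\varphi(0)>0.15$, which \eqref{eq:circle} excludes. So $0.65^2<a<3/2$. By \eqref{eq:dido}, $|a-b|\le P^2/(4\pi)-b\le0.12b$, whence $y\in[0.6,1.31]$.

Also by \eqref{eq:dido}, $s_j\le P-\sqrt{2\pi}\,y\le1.25y$. Therefore $\sum s_j^3\le(1.25y)^2P\le6y^3$. By \eqref{eq:chord}, Cauchy--Schwarz, and $\sum\ell_j\ge2hy$,
\[
(a-b)^2\le\frac16\sum_js_j^3\sum_j(s_j-\ell_j)\le y^3p .
\]
Since $T\ge a-y^2$,
\[
\Delta\ge P+h(a-y^2)-h(3a-a^2)=p+h(a-1)^2-h(y-1)^2 .
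\]
From $|y^2-1|\le|a-1|+y^{3/2}p^{1/2}$ and Cauchy--Schwarz,
\[
h(y-1)^2\le\frac{1+hy^3}{(1+y)^2}\big(h(a-1)^2+p\big).
\]
The fraction is at most $0.98$, because $1+hy^3-0.98(1+y)^2$ is convex on $[0.6,1.31]$ and negative at both ends.
\end{proof}

\subsection{Summation over cells}
Fix $\zeta\in(0,1/5]$ and define
\[
\omega(U)=\min\{|U|,\ 1/5,\ (\dist_1(U)-\zeta)^+\}.
\]
This function is $1$-Lipschitz with respect to $|U\triangle U'|$.

We claim that there is $\theta_0\in(0,1/5]$ such that
\begin{equation}\label{eq:cellstab}
\Delta\ge\theta_0\,\omega(F)
\end{equation}
whenever the curve in Proposition \ref{prop:cell} has winding number $\one_F$ almost everywhere. If not, take a sequence of curves with $\omega(F)>0$ and $\Delta/\omega(F)\to0$. The second alternative of the proposition eventually holds, so $a\to1$, $p\to0$ and $b\to1$. The chord hexagons have area tending to $1$ and perimeter tending to $2h$. By (F5), after translation and along a subsequence, they converge to a regular hexagon $H$ of unit area. Since $\sum(s_j-\ell_j)\le p\to0$, the curves converge uniformly to $\partial H$. So their winding numbers converge off $\partial H$, and $|F\triangle H|\to0$. This contradicts $\omega(F)>0$.

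Set $\Psi(U)=hg(|U|)+\theta_0\omega(U)$. Since $g(a)\le\min(2\sqrt a,3a)$,
\begin{equation}\label{eq:psi}
\Psi(U)\le\min(4\sqrt{|U|},\,6|U|).
\end{equation}

The function $\Psi$ is monotone under inclusion. Indeed, let $U\subset U'$. If $|U'|\ge1.4$, then $\omega(U')$ has the largest possible value $1/5$. Otherwise use $g'\ge0.2$ on $[0,1.4]$ and the Lipschitz property of $\omega$.

It is also subadditive. Let $U,U'$ be disjoint, with $|U'|\le|U|$. If $|U'|\le0.6$, then $\omega(U')=\min(|U'|,1/5)\ge\omega(U\cup U')-\omega(U)$, and $g$ is subadditive. Otherwise $g(|U|)+g(|U'|)-g(|U\cup U'|)\ge2g(0.6)-9/4>0.6$, which outweighs the terms in $\omega$.

\begin{lemma}\label{lem:graph}
If $G$ is a finite plane graph with straight edges and total length $|G|$, then $2|G|\ge\sum_F\Psi(F)$, the sum being over the bounded faces.
\end{lemma}

\begin{proof}
We use induction on the number of edges. A bridge may be deleted without changing the faces, up to null sets. Suppose $G$ is disconnected. Each bounded face lies in a bounded face of the component carrying its outer boundary, and this assignment is injective. The claim then follows from monotonicity and induction. If $G$ is a cycle, use (F5) and \eqref{eq:psi}.

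Otherwise, suppress the vertices of degree two. We get a connected bridgeless multigraph of minimum degree at least three, whose edges are polygonal arcs. Let $q_F$ be the number of arcs in the boundary walk of a face $F$.

Suppose a bounded face has $q_F=1$, or has $q_F\le5$ and $|F|<1/100$. Delete its longest arc. This lowers $2|G|$ by at least $4\sqrt{\pi|F|}/q_F$, which is at least $\Psi(F)$ by \eqref{eq:psi}. The face $F$ merges with another one, so by monotonicity $\sum\Psi$ drops by at most $\Psi(F)$. Induction applies.

In the remaining case, \eqref{eq:cellstab} applies to the boundary walk of each bounded face. With the face kept on the left, the walks of all faces traverse each arc once in each direction. Since $\tau$ is odd,
\[
2|G|=\sum_{\text{all faces}}\Big(P+h\sum_j\tau(x_j)\Big).
\]
The term of the unbounded face is nonnegative by \eqref{eq:tau}. Each other term is at least $\Psi(F)-0.06(q_F-6)$. Finally, Euler's formula and the degree bound give $\sum(q_F-6)\le0$ over the bounded faces.
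\end{proof}

\subsection{Proof of Theorem \ref{thm:honey}}
For a polygonal partition, apply Lemma \ref{lem:graph} to the union of $\partial Y_\Lambda$ and the interfaces. By subadditivity,
\[
\sum_k\Per_{Y_\Lambda}(U_k)+8\Lambda\ge\sum_k\Psi(U_k).
\]
This extends to all finite partitions by (F3) and the continuity of $\Psi$, and proves \eqref{eq:honey}.

Since $g(a)+a^2=3a+((a-\frac32)^+)^2$, we get
\[
\sum_k\big(\Per_{Y_\Lambda}(U_k)+h|U_k|^2\big)\ge3h\Lambda^2-8\Lambda+\sum_k\Big[h\big((|U_k|-\tfrac32)^+\big)^2+\theta_0\omega(U_k)\Big].
\]
If $\dist_1(U_k)>2\zeta$, the bracket is at least $\theta_0\zeta|U_k|/2$: use its second term for $|U_k|\le2$, and its first term otherwise. Dilating by $h^{1/3}$ and renaming $\zeta$ gives \eqref{eq:stab}, with $3h^{2/3}=3\cdot12^{1/6}$ in place of $\kappa_2$. The honeycomb with cells of area $h^{2/3}$ has energy $3h^{2/3}\Lambda^2+O(\Lambda)$. So $\kappa_2=3h^{2/3}$. \qed

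\section{Proof of Theorem \ref{thm:asym}: Asymptotic formula}\label{sec:asym}

\subsection{Upper bound}
Take a finite partition $\mathcal V=\{V_l\}$ of $Y_\Lambda$ with $\mathcal E(\mathcal V)<\infty$. Extend it periodically, regarding all translates as distinct sets. After a uniform random translation, two points differing by $z$ lie in the same set with probability
\[
G(z)=\Lambda^{-d}\sum_l|V_l\cap(V_l+z)| .
\]
The function $G$ is continuous with compact support. With $\mathbf n$ the unit normal on the reduced boundary,
\[
1-G(z)=\frac1{2\Lambda^d}\sum_l|V_l\triangle(V_l+z)|\le\pi(z):=\frac1{2\Lambda^d}\sum_l\int_{\partial^*V_l}|z\cdot\mathbf n|\,d\mathcal H^{d-1}.
\]
Moreover,
\[
\int G=\Lambda^{-d}\sum_l|V_l|^2,\qquad\int\eta\,\pi=\frac{\sigma_\eta}{2\Lambda^d}\sum_l\Per(V_l).
\]

Extend $\lambda$ to a continuous positive function on $\R^d$. Cover $\R^d$ by a uniformly translated grid of cubes of side $r_n^{1/2}$. Subdivide the cube with center $x_0$ by an independent random translate of the periodic partition, dilated by $\lambda(x_0)r_n$. This induces a random partition $\U_n$ of $\mathcal X_n$. Write $\mathbb P'$ and $\mathbb E'$ for this extra randomness.

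The grid separates $x$ and $x+z$ with probability at most $\sqrt d\,|z|r_n^{-1/2}$. So, uniformly for $x,x+z\in D$,
\begin{align*}
\mathbb P'(x,x+z\text{ separated})&\le\frac{\pi(z)}{\lambda(x)r_n}+o\Big(\frac{|z|}{r_n}\Big),\\
\mathbb P'(x,x+z\text{ together})&\le G\Big(\frac z{\lambda(x)r_n}\Big)+o(1)\one\{|z|\le Cr_n\}.
\end{align*}
Apply Lemma \ref{lem:pairs} with $t=\e$ and with $t=r_n$. Since $\e/r_n=s_n$, we get
\begin{align*}
\limsup_n\frac1{s_n}\frac{n^2}{2m}\mathbb E'\Cut_n(\U_n)&\le\Lambda^{-d}\sum_l\Per(V_l)\int_D\frac{\mathsf a}\lambda,\\
\limsup_n\frac\gamma{s_n}\mathbb E'\sum_k\mu_n'(U_{n,k})^2&\le\Lambda^{-d}\sum_l|V_l|^2\int_D\mathsf b\lambda^d .
\end{align*}

Each cluster has diameter $O(r_n)$, and eventually $ns_n\ge n^{d/(d+1)}$. Chernoff's bound on a grid of mesh $r_n$ therefore gives $\max_k\nu_n(U_{n,k})=O(s_n)$. By Cauchy--Schwarz and Lemma \ref{lem:weights},
\[
\sum_k\big(\mu_n(U_{n,k})-\mu_n'(U_{n,k})\big)^2=o(s_n).
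\]
So $\mu_n'$ may be replaced by $\mu_n$ above, and \eqref{eq:identity} yields
\[
\limsup_n\frac{1-Q_n^*}{s_n}\le\Lambda^{-d}\big(\mathcal E(\mathcal V)+2d\Lambda^{d-1}\big)\int_Df .
\]
Optimizing over $\mathcal V$ and letting $\Lambda\to\infty$ gives the bound $\kappa_d\int_Df$.

\subsection{Lower bound}
Fix $\zeta\in(0,1/2)$. If $d=2$, let $\theta$ be as in \eqref{eq:stab}. If $d\ge3$, omit all terms containing $\theta$.

\begin{lemma}\label{lem:window}
Fix a minorant $\xi$ and $\Lambda_0\ge1$. For all small $\varepsilon$, all $\Lambda\in[1,\Lambda_0]$, and every finite partition $\U$ of $Y_\Lambda$ with labeling $u$,
\[
\frac2{\sigma_\xi\varepsilon}J^\xi_\varepsilon(u;Y_\Lambda)+\sum_k|U_k|^2\ge\kappa_d\Lambda^d-5d\Lambda^{d-1}+\theta\,\mathcal B_{2\zeta}(\U).
\]
\end{lemma}

\begin{proof}
Suppose this fails along $\varepsilon_j\to0$ and $\Lambda_j\to\Lambda$. Let $\iota=\Lambda_0^{-d}/4$. In each partition, repeatedly merge two sets of volume less than $\iota$. At most $\Lambda_0^d/\iota+1$ sets remain. The merging does not increase $J$, increases $\sum|U_k|^2$ by at most $2\iota\Lambda_0^d<1$, and does not change $\mathcal B_{2\zeta}$.

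Dilate by $\Lambda/\Lambda_j$. By (F1), a subsequence converges to a partition $\U$ of $Y_\Lambda$, and along it the limsup of $\mathcal B_{2\zeta}$ is at most $\mathcal B_\zeta(\U)$. Hence
\[
\mathcal E(\U)\le\kappa_d\Lambda^d-5d\Lambda^{d-1}+1+\theta\,\mathcal B_\zeta(\U).
\]
This contradicts \eqref{eq:stab} if $d=2$, and \eqref{eq:kappa} if $d\ge3$.
\end{proof}

Let $\U_n=\{U_k\}$ satisfy $1-Q_n(\U_n)=O(s_n)$, so that $\Cut_n(\U_n)\to0$. Fix a minorant $\xi$, a smooth domain $D'\Subset D$, and a large $L$. Let $u$ be given by Proposition \ref{prop:compare}.

\emph{Windows} are the cubes $O\subset D'$ of the grid of mesh $\e\lceil Lr_n/\e\rceil$. Each is a union of boxes. Let $x_O$ be the center of $O$, and call the sets $\tilde U_k\cap O$ \emph{pieces}. Put
\[
\mathcal C_n=\sum_k\sum_{O\ne O'}\mu_n(U_k\cap O)\,\mu_n(U_k\cap O').
\]
Use $x^2\ge y^2-2y|x-y|$, the bound $\mu(O)=O(s_n)$, and \eqref{eq:close}. This gives
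\[
\sum_k\mu_n(U_k)^2\ge\sum_{k,O}\mu(\tilde U_k\cap O)^2+\mathcal C_n-o(s_n).
\]
By \eqref{eq:identity}, Proposition \ref{prop:compare} and the continuity of $\rho$,
\[
1-Q_n(\U_n)\ge\frac{\sigma_\xi}{\sigma_\eta}\sum_O\Big[\frac{2\mathsf a(x_O)}{\sigma_\xi}J^\xi_\e(u;O)+\mathsf b(x_O)\sum_k|\tilde U_k\cap O|^2\Big]+\gamma\mathcal C_n-o(s_n).
\]

Rescale $O$ by the factor $1/\ell_O$, where $\ell_O=\lambda(x_O)r_n$. The bracket equals $s_nf(x_O)\ell_O^d$ times the left side of Lemma \ref{lem:window}, with $\varepsilon=\e/\ell_O\to0$ and $\Lambda\sim L/\lambda(x_O)$.

For $d=2$, call a piece \emph{hexagonal} if its rescaled copy has $\dist_{12^{1/6}}\le2\zeta$. Let $b_n$ be the total area of the other pieces. Summing over windows,
\begin{equation}\label{eq:lower}
\frac{1-Q_n(\U_n)}{s_n}\ge\frac{\sigma_\xi}{\sigma_\eta}\Big[\Big(\kappa_d-\frac CL\Big)\int_{D'}f+\theta\,b_n\inf_Df\Big]+\frac{\gamma\mathcal C_n}{s_n}-o(1),
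\end{equation}
where $C$ depends only on $d$ and $\sup\lambda$. Letting $\sigma_\xi\to\sigma_\eta$, $L\to\infty$ and $D'\uparrow D$ proves the first assertion of Theorem \ref{thm:asym}.

\subsection{The quadratic term}
Let $I=\kappa_d\int_Df$. For a nearly optimal sequence, put $R_n=\gamma s_n^{-1}\sum_k\mu_n(U_{n,k})^2$. Replacing $\gamma$ by $t\gamma$, with $t>0$ rational, multiplies $I$ by $t^{1/(d+1)}$. Use $\U_n$ as a competitor for the modified problem. By \eqref{eq:identity},
\[
t^{1/(d+1)}I\le I+(t-1)R_n+o(1).
\]
Letting $n\to\infty$, and then $t\to1$ from both sides, gives $R_n\to I/(d+1)$. \qed

\section{Proofs of Theorems \ref{thm:hex} and \ref{thm:K}: Optimal clusterings}\label{sec:opt}

\subsection{Proof of Theorem \ref{thm:hex}}
Let $\U_n=\{U_k\}$ be nearly optimal, and let $\zeta$ be small. By \eqref{eq:lower} and Theorem \ref{thm:asym}, we can choose $\xi$, $L$ and $D'$ so that, for large $n$,
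\[
b_n+\mathcal C_n/s_n+\big|D\setminus\textstyle\bigcup O\big|\le\zeta .
\]
The constants below do not depend on $\zeta$ or on these choices.

A hexagonal piece has area between $cs_n$ and $Cs_n$, so there are at most $C/s_n$ of them. Each differs by area at most $C\zeta s_n$ from a regular hexagon of area $s_nv(x_O)$. The center $x$ of this hexagon is within $o(1)$ of $x_O$. After a negligible dilation, we may take its area to be $s_nv(x)$.

Call a piece \emph{faithful} if $\mu_n(U_k\cap O)\ge\frac12\mu(\tilde U_k\cap O)$. By \eqref{eq:close}, the unfaithful pieces have total area $o(1)$. A label with $j\ge2$ faithful hexagonal pieces contributes at least $cjs_n^2$ to $\mathcal C_n$. So these pieces, over all such labels, have total area at most $C\zeta$.

Let $\mathcal K_n$ be the set of labels with exactly one faithful hexagonal piece, and let $H_k$ be the corresponding hexagon. With sums over $\mathcal K_n$, for large $n$,
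\[
\sum\nu(\tilde U_k\cap H_k)\ge1-C\zeta,\qquad\sum\nu(H_k)\le1+C\zeta .
\]
The boxes meeting $\partial H_k$ have area $O(\e r_n)=o(s_n)$. So \eqref{eq:close} gives
\[
\sum\nu_n(U_k\cap H_k)\ge1-C\zeta-o(1).
\]
By the Vapnik--Chervonenkis inequality \cite{VC}, almost surely $|\nu_n(H)-\nu(H)|=O(\sqrt{\log n/n})$ uniformly over convex hexagons $H$. As $s_n\ge n^{-1/3}$, we have $\nu_n(H_k)=(1+o(1))\nu(H_k)$ uniformly in $k$. The first expression in \eqref{eq:hex} equals
\[
1+\sum\nu_n(H_k)-2\sum\nu_n(U_k\cap H_k)\le C\zeta+o(1).
\]
Letting $\zeta\to0$ slowly with $n$ proves the first limit.

For the second, let $\phi=1/(\rho v)$. Then $\int_{H_k}\phi\,d\nu_n=(1+o(1))s_n$ uniformly in $k$. By the first limit, the sum of these integrals is $\int\phi\,d\nu_n+o(1)$, which tends to $\int_Dv^{-1}dx$. \qed

\subsection{Proof of Theorem \ref{thm:K}(i)}
For a partition into $K$ sets, some possibly empty, \eqref{eq:identity} reads
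\begin{equation}\label{eq:identityK}
1-\frac\gamma K-Q_n(\U)=\frac{n^2}{2m}\Cut_n(\U)+\gamma\sum_{k=1}^K\Big(\mu_n(U_k)-\frac1K\Big)^2 .
\end{equation}

{\it Step 1: upper bound.} Let $\{U_k^*\}$ solve \eqref{eq:probK}. Choose disjoint cubes $E_1,\dots,E_K\Subset D$ of small side $\iota$, with $|E_k\cap U_k^*|>0$, and let $E$ be their union. Label the points outside $E$ according to $\{U_k^*\}$. By Lemma \ref{lem:weights}, $\mu_n(U_k^*\setminus E)\to\mu(U_k^*\setminus E)<1/K$.

List the points of $E$ cube by cube, and within each cube by first coordinate. Divide the list into $K$ consecutive runs, labeled $1,\dots,K$, so that each cluster has $\mu_n$-mass within $2\max_i\mu_n(\{X_i\})$ of $1/K$. By Lemma \ref{lem:weights} this maximum is $O(n^{-1/2})$. So the last term of \eqref{eq:identityK} is $O(1/n)=o(\e)$.

Every cut edge is of one of three kinds: it is cut by $\{U_k^*\}$, or it leaves some $E_k$, or it lies in some $E_k$ and crosses one of $K-1$ hyperplanes $\{x_1=\text{const}\}$. By (F2), the first two kinds contribute at most $\e(\frac12\sigma_\eta\mathcal P_K+C\iota^{d-1}+o(1))$ to $\Cut_n$.

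For the third kind, use boxes with $t=\e$ and $\delta=1$. For a given hyperplane, the endpoints lie in a family $\mathcal A$ formed by the boxes that meet $E_k$ in three consecutive layers. There are $O(1/\e)$ such families, and $|\mathcal A|$ is of order $(\iota/\e)^{d-1}\gg\e^{-1/2}$. By Lemma \ref{lem:box}, almost surely for large $n$, all of them satisfy $\sum_{V\in\mathcal A}n_V^2\le CN^2|\mathcal A|$. The contribution to $\Cut_n$ is thus at most
\[
Cn^{-2}\e^{-d}N^2|\mathcal A|\le C\e\iota^{d-1}.
\]
Letting $\iota\to0$ gives the upper bound.

{\it Step 2: lower bound.} Let $\U_n$ be optimal. By Step 1, $\Cut_n(\U_n)=O(\e)$ and $\mu_n(U_{n,k})\to1/K$. Any subsequence has a further one along which $\nu_n|_{U_{n,k}}\to u_k\nu$ weakly, where $u_k\ge0$ and $\sum u_k=1$. By Lemma \ref{lem:weights}, $\int u_k\,d\mu=1/K$.

Fix a minorant $\xi$ and a smooth domain $D'\Subset D$, and apply Proposition \ref{prop:compare}. By \eqref{eq:close}, the indicators of the sets $\tilde U_k$ converge weakly to $u_k$. By (F1), they converge in $L^1(D')$. Since $D'$ is arbitrary, $u_k=\one_{U_k}$ for a partition $\{U_k\}$ of $D$, and along the subsequence
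\[
\liminf\e^{-1}\Cut_n(\U_n)\ge\frac{\sigma_\xi}2\sum_k\Per_{D'}(U_k;\rho^2).
\]
Let $D'\uparrow D$ and $\sigma_\xi\to\sigma_\eta$. Comparison with Step 1 shows that $\{U_k\}$ solves \eqref{eq:probK}, and that the values converge. \qed

\subsection{Proof of Theorem \ref{thm:K}(ii)}
Pass to a subsequence on which $n\e^d$ is bounded. Given its position, a vertex is isolated with probability at least $(1-C\e^d)^{n-1}\ge2c$. Moving one point changes the number of isolated vertices in a fixed set by a bounded amount, since a point has only boundedly many pairwise non-adjacent neighbors. By the bounded differences inequality, almost surely each rational ball $B\subset D$ eventually contains at least $cn\nu(B)$ isolated vertices.

Suppose optimal partitions converge to a solution $\{U_k^*\}$ along a further subsequence; otherwise we are done. Choose disjoint rational balls $B_1,B_2$ with $\nu(B_k\setminus U_k^*)<c\nu(B_k)/2$. For large $n$, $B_k$ contains at least $c'n$ isolated vertices with label $k$. Form $\lfloor c'n\rfloor$ pairs of these, with one vertex from each ball. Exchanging the labels within any pair leaves $Q_n$ unchanged.

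If all pairs are exchanged, the first cluster has a subsequential limit $u\nu$, with $0\le u\le1$ and $u\ne\one_{U_1^*}$. If instead each pair is exchanged independently with probability $1/2$, the limit along that subsequence is almost surely $\frac12(u+\one_{U_1^*})\nu$. This density is not an indicator function. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:box}}
Let $M=|\mathcal A|$ and $Z_V=N^{1/4}(\hat\rho-\bar\rho)|_V$. For an integer $s\ge1$, let $j=\lceil Ms^{-p-2}\rceil$. Suppose $j$ given boxes all have $Z_V\ge s$, or all have $Z_V\le-s$. The number of points in their union is binomial with mean at most $CjN$, and deviates from its mean by at least $cjsN^{3/4}$. By Bernstein's inequality, this has probability at most $2\exp(-cjsN^{1/2})$.

There are at most $(es^{p+2})^j$ choices of the boxes. Since $N\to\infty$, the union bound gives $\exp(-c'jsN^{1/2})$. Now $js\ge\max(s,Ms^{-p-1})\ge M^{1/(p+2)}$, so
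\[
jsN^{1/2}\ge(t^{-d}N)^{1/(2d(p+2))}=n^{1/(2d(p+2))}.
\]
As $|Z_V|\le Cn$, we may sum over $s$. Outside an event of probability $e^{-n^c}$, we have $\#\{V:|Z_V|\ge s\}\le2Ms^{-p-2}$ for all $s$. Hence $\sum|Z_V|^p\le CM$. For the last assertion, take all boxes meeting $D$, and note that $\bar\rho\to\rho$ in $L^p$. \qed

\subsection{Proof of Lemma \ref{lem:pairs}}
Extend $F$ by zero. Let $F^+$ and $F^-$ be its supremum and infimum over balls of radius $3\sqrt d\,\delta$. The normalized sum lies between the two integrals
\[
\iint F^\pm(x,z)\hat\rho(x)\hat\rho(x+tz)\,dz\,dx .
\]
These tend to $\iint F^\pm\rho^2$, because $\hat\rho\to\rho$ in $L^2$. Let $\delta\to0$. The diagonal contributes $O(1/N)$. \qed

\subsection{Proof of Lemma \ref{lem:weights}}
Let $\eta^+$ and $\eta^-$ be the supremum and infimum of $\eta$ over balls of radius $2\sqrt d\,\delta$. For $x$ in the box of $X_i$,
\[
\eta^-_\e*\hat\rho(x)-C/N\le d_i/n\le\eta^+_\e*\hat\rho(x).
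\]
We have $\hat\rho\to\rho$ and $\eta_\e^\pm*\hat\rho\to(\int\eta^\pm)\rho$ in every $L^p$ with $p<\infty$. Average over $x$ and $i$, apply H\"older's inequality, and then let $\delta\to0$. This gives
\[
\frac1n\sum_i|d_i/n-\rho(X_i)|^p\to0\quad\text{for every }p\ge1.
\]

Set $w_i=(d_i/n)^\alpha$. It suffices to show that $n^{-1}\sum w_i^4$ is bounded. For then $n^{-1}\sum(w_i-\rho(X_i)^\alpha)^2\to0$ by uniform integrability, so $n^{-1}\sum w_i\to Z_\alpha$, and the lemma follows. For $\alpha\ge0$, the bound follows from the last display.

Let $\alpha<0$, and choose $r_0<1$ such that $\eta\ge\eta(0)/2$ on the ball of radius $r_0$. By the cone property of Lipschitz domains, for small $\delta$ and large $n$, each ball $B(x,r_0\e)$ with $x\in D$ contains a box $V\subset D$. If this box is good and $x=X_i$, then $d_i/n\ge c$, so $w_i\le C$.

If $N/\log n\to\infty$, Chernoff's bound shows that eventually all boxes in $D$ are good. Otherwise $\eta$ is bounded below on $\{\eta>0\}$, so $w_i\le CN^{|\alpha|}$ for all $i$. The bad boxes have volume $O(N^{-p})$ for every $p$, and $\|\hat\rho\|_2$ is bounded. So the proportion of points within distance $\e$ of a bad box is also $O(N^{-p})$ for every $p$. The bound follows in both cases. \qed

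\subsection{Proof of Lemma \ref{lem:peierls}}
Let $j=\lfloor\e^{-d}N^{-1}s^{-d-2}\rfloor+1$. There are at most $C\e^{-d}$ interior blocks, and each belongs to at most $C^s$ $*$-connected sets of size $s$. So there are at most $(CNs^{d+2}C^s)^j$ families of $j$ disjoint such sets.

If all $j$ sets are defective, the sets $B^*$ of their blocks contain at least $3^{-d}\beta sj$ distinct bad boxes. The collection of these boxes can be chosen in at most $C^{sj}$ ways. Their union contains less than $1-\delta$ times its expected number of points. By Chernoff's bound, this has probability at most $e^{-csjN}$.

For large $n$, the total probability is therefore at most $e^{-c'sjN}$. Since $sj\ge(\e^{-d}/N)^{1/(d+2)}$, we have $sjN\ge n^{1/(d+2)}$. Sum over $s\le Cn$ and apply the Borel--Cantelli lemma. \qed

\end{document}
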